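\documentclass{article}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uH}{\underline{\mathbf H}}
\newcommand{\hH}{\hat{\underline{\mathbf H}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\sD}{\mathsf D}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\low}{\mathrm{low}}
\newcommand{\up}{\mathrm{up}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}

\title{Powers of Kazhdan--Lusztig basis elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coefficients of a product of Kazhdan--Lusztig basis elements count the indecomposable summands of a tensor product of Soergel bimodules. Coulembier, O'Sullivan and Tubbenhauer asked how fast the number of summands of the $n$-th power of a fixed element grows, and proposed an asymptotic formula for affine Weyl groups. We prove that formula in every affine type, with an explicit constant. We also determine, in an arbitrary Coxeter group, when the exponential growth rate is the expected one.
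\end{abstract}

\section{Introduction}

The Kazhdan--Lusztig basis \cite{KL} multiplies with non-negative coefficients, and these describe how tensor products of Soergel bimodules decompose in characteristic zero \cite{EW}. For affine Weyl groups they are hard to compute. The explicit calculations in rank two \cite{LP,BBP} show that the trouble comes from the elements that lie along the walls of the Weyl chambers. In this paper we count the summands of high powers of any basis element, including those along the walls.

We need some notation to state the problem. Let $(W,S)$ be a Coxeter system and let $\{b_x\}_{x\in W}$ be the Kazhdan--Lusztig basis of $\R W$, that is, the usual basis specialized at $v=1$. For $X=\sum_x m_xb_x=\sum_x X(x)\,x$ we put
\[
\nu(X)=\sum_x m_x,\qquad c(X)=\sum_x X(x).
\]
As in \cite{BBP}, $c(X)$ is called the \emph{content} of $X$. We say that $X$ is \emph{positive} if every $m_x\ge0$. In that case the $b_x$ with $m_x>0$ are its \emph{summands}, and $\nu(X)$ counts them with multiplicity. A positive $X$ is \emph{full} if $X(s)>0$ for all $s\in S$. Thus $b_w$ is full exactly when $w$ lies in no proper standard parabolic subgroup. We write $\flat$ for the anti-automorphism induced by $x\mapsto x^{-1}$.

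Coulembier, O'Sullivan and Tubbenhauer \cite[\S1.2]{COT} pose two questions.
\begin{enumerate}
\item[(Q1)] Is $\limsup_n\nu(b_w^n)^{1/n}=c(b_w)$ for every element $w$ of every Coxeter group?
\item[(Q2)] Let $W$ be an affine Weyl group whose finite root system has $N$ positive roots, and let $b_w$ be full. Is $\nu(b_w^n)\sim C_w\,n^{-N/2}c(b_w)^n$ for a constant $C_w>0$? If not, does this hold up to bounded factors?
\end{enumerate}
They answer (Q2) in type $\tilde A_1$. They also answer it for elements that are longest in their double coset, where the Satake isomorphism reduces it to tensor powers of a representation \cite{Bi,CEO}. In type $\tilde A_2$ they obtain the weaker form for some further families. In general type they prove $Cn^{-N}c(b_w)^n\le\nu(b_w^n)\le c(b_w)^n$ for $w$ in the lowest two-sided cell. We answer both questions completely.

Let $\Phi$ be an irreducible reduced root system of rank $r$ in a Euclidean space $E$. It has $N$ positive roots with half-sum $\rho$, root lattice $Q$, weight lattice $\Lambda$, and Weyl group $W_f$ with degrees $d_1,\dots,d_r$ and longest element $w_0$. The groups $W=Q\rtimes W_f$ and $W_e=\Lambda\rtimes W_f$ act on $E$ by isometries. Let $G$ be the simply connected complex group with root system $\Phi$, and let $V_\lambda$ be its irreducible representation of highest weight $\lambda$. The character of a representation $V$ is a central element $\bZ(V)$ of $\R W_e$. We set
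\[
\Delta(x)=\prod_{\alpha>0}\frac{\sqrt2\,(\alpha,x)}{|\alpha|}\qquad(x\in E).
\]

Let $X\in\R W$ be full and put $\beta=c(X)$. Our constant involves two invariants of $X$, both found by finite linear algebra; their existence is part of Lemma \ref{lem:spectrum}.

The first comes from the probability measure $p=X/\beta$ on $W$. There is a unique point $o\in E$ with $\sum_xp(x)\,x(o)=o$, and we define $\sigma>0$ by
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1r\sum_{x\in W}p(x)\,|x(o)-o|^2 .
\end{equation}

The second comes from the lowest two-sided cell of $W_e$. Its Kazhdan--Lusztig elements are the products $\bZ(V_\lambda)Y_jb_{w_0}Y_{j'}^\flat$, where $j,j'$ run over a set $I$ of size $|W_f|$ (see \S\ref{sec:factor}). Left multiplication by $X$ on the $Y_jb_{w_0}$ is given by a matrix whose entries are combinations of characters. Replace each character by its dimension. The resulting real matrix has $\beta$ as a simple eigenvalue. Let $\bu(X)=(u_j)_{j\in I}$ be the eigenvector with $\sum_jc(Y_j)u_j=1$. Its entries are non-negative, and we write $|\bu(X)|$ for their sum.

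\begin{theorem}\label{thm:main}
Let $W$ be an irreducible affine Weyl group and let $X\in\R W$ be full. Then, as $n\to\infty$,
\[
\nu(X^n)\sim\frac{|\bu(X)|\,|\bu(X^\flat)|}{|W_f|}\cdot\frac{\Delta(\rho)}{\sigma^N}\prod_{i=1}^r\frac{\Gamma(1+d_i/2)}{\Gamma(3/2)\,d_i!}\cdot n^{-N/2}\beta^n .
\]
In particular, the strong form of {\rm(Q2)} holds in every affine type.
\end{theorem}

We can also say where the summands are.

\begin{theorem}\label{thm:law}
Under the same hypotheses, choose a summand of $X^n$ with probability proportional to its multiplicity. The probability that it lies outside the lowest cell tends to zero exponentially. If it is written as $\bZ(V_\lambda)Y_jb_{w_0}Y_{j'}^\flat$, then $(j,\lambda/(\sigma\sqrt n),j')$ converges in law to a triple of independent variables. Their laws are proportional to $\bu(X)$, to $\Delta(x)e^{-|x|^2/2}dx$ on the dominant chamber, and to $\bu(X^\flat)$, respectively.
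\end{theorem}

The answer to (Q1) is negative, and we find all the cases in which equality holds.

\begin{theorem}\label{thm:coxeter}
Let $w$ be an element of an arbitrary Coxeter group, and let $W'$ be the smallest standard parabolic subgroup containing it. The limit $\lim_n\nu(b_w^n)^{1/n}$ exists. It equals $c(b_w)$ if and only if every irreducible factor of $W'$ is finite or affine. In that case $\nu(b_w^n)\sim C_w\,n^{-N/2}c(b_w)^n$, where $C_w>0$ and $N$ is the total number of positive roots in the finite root systems of the affine factors.
\end{theorem}

Our method is modelled on the one used by Batistelli, Bingham and Plaza in type $\tilde B_2$ \cite{BBP}, which in turn builds on Libedinsky and Patimo \cite{LP}. They combine positivity with a count of the content. Along a wall they compare the basis with explicit candidates that satisfy a recurrence with self-dual coefficients. In general type we do not determine the difference between candidate and basis element, but we can bound its size. This shows that $c(b_y)$ grows polynomially in $\ell(y)$, and hence that some power of $X$ has a summand in the lowest cell. A count of the content then shows that this cell absorbs almost everything. The last step is the analogue of the fact that tensor powers of a faithful representation of a finite group are almost projective \cite{BK}; this analogy is pointed out in \cite{COT}.

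We close with two examples, in which $b_i$ stands for $b_{s_i}$. First take $W$ of type $\tilde B_2$ with $s_0s_1=s_1s_0$, and $X=b_{s_2s_1s_0}=b_2b_1b_0$. The vectors $Y_jb_{w_0}$ can be named $A,B,C,D$ and $A',B',C',D'$, with $c(Y_j)=1,2,3,4$ in each group. After replacing characters by dimensions, the formulas of \cite[\S4]{BBP} give
\[
b_0A=B,\qquad b_1B=2B,\qquad b_2B=A+C,\qquad b_0C=B+4A',
\]
together with their images under the diagram automorphism. Hence $\bu(X)=\frac18(A+C+A'+C')$ and $\bu(X^\flat)=\frac14(B+B')$. The point $o$ is the midpoint of the hypotenuse of the fundamental alcove. If short roots have length $1$, then $\sigma^2=1/8$ and $\Delta(\rho)=3$. Therefore
\[
\nu(b_{s_2s_1s_0}^n)\sim\frac{8^n}{\pi n^2}.
\]

Next take type $\tilde A_2$ and $X=b_{s_1s_2s_3}$, the guiding example of \cite{COT}, where the constant is left undetermined. There are six vectors $A_k,B_k$, with $c(Y_j)=1,2$ respectively. For $\{i,j,k\}=\{1,2,3\}$ we have
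\[
b_iA_k=2A_k,\qquad b_kA_k=B_k,\qquad b_kB_k=2B_k,\qquad b_iB_k=A_k+3A_j .
\]
So $\bu(X)=\frac19(A_2+4A_3+2B_1)$, and $|\bu(X^\flat)|=|\bu(X)|=7/9$ by symmetry. If roots have length $\sqrt2$, then $\sigma^2=1/3$ and $\Delta(\rho)=2$. Therefore
\[
\nu(b_{s_1s_2s_3}^n)\sim\frac{49\sqrt3}{324\sqrt\pi}\;n^{-3/2}\,8^n .
\]
The constant is $0.1477\ldots$. For comparison, the values of $n^{3/2}8^{-n}\nu(X^n)$ obtained from the data in \cite{COT} are $0.161$, $0.158$, $0.156$ for $n=5,6,7$.

Section \ref{sec:prelim} collects what we need about the Hecke algebra and its cells. In Section \ref{sec:size} we bound the content of the basis elements. Sections \ref{sec:outside} and \ref{sec:lowest} count the summands outside and inside the lowest cell, and prove Theorems \ref{thm:main} and \ref{thm:law}. Section \ref{sec:other} proves Theorem \ref{thm:coxeter}.

\section{Content and cells in the Hecke algebra}\label{sec:prelim}

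A quantity is \emph{polynomial in $k$} if it is at most $C(1+k)^D$ for some $C$ and $D$. All constants may depend on the group and on $X$.

\subsection{The Hecke algebra and the content}

Let $\cH$ be the Hecke algebra of $(W,S)$ over $\mathbb Z[v^{\pm1}]$, in the normalization of \cite{So}. We write
\[
\uH_w=\sum_xh_{x,w}\mathbf H_x,\qquad \uH_x\uH_y=\sum_zg_{x,y,z}\uH_z .
\]
The $h_{x,w}$ and $g_{x,y,z}$ have non-negative coefficients \cite{EW}, and $h_{x,w}\neq0$ if and only if $x\le w$. If $v^n$ occurs in $g_{x,y,z}$, then $|n|\le\ell(x)$ and $\ell(z)\le\ell(x)+\ell(y)$. An element fixed by the bar involution is called \emph{self-dual}. The content of an element of $\cH$ is that of its specialization at $v=1$.

The content is a ring homomorphism, and products of positive elements are positive. Since $b_y(1)\ge1$, every positive $X\in\R W$ satisfies
\begin{equation}\label{eq:basic}
\nu(X)\le X(1)\le c(X).
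\end{equation}

\begin{lemma}\label{lem:gap}
Let $X$ be full and $p=X/c(X)$. There is $\epsilon>0$ such that every vector $f$ in every unitary representation of $W$ satisfies
\[
\|pf\|^2\le\|f\|^2-\epsilon\sum_{s\in S}\|sf-f\|^2 .
\]
\end{lemma}

\begin{proof}
We have $\|f\|^2-\|pf\|^2=\frac12\sum_{x,y}p(x)p(y)\|xf-yf\|^2$. Keep only the terms with $\{x,y\}=\{1,s\}$, and use $p(1)p(s)>0$.
\end{proof}

\subsection{Two-sided cells}

From here until the end of Section \ref{sec:lowest}, $W$ is affine and $\cH$ is the Hecke algebra of $W_e$. Its Kazhdan--Lusztig basis consists of the $\mathbf H_\omega\uH_w$ with $\ell(\omega)=0$ and $w\in W$. We write $\tau_\lambda$ for the translation by $\lambda$. Bernstein's description of the center gives a ring homomorphism $\bZ$ from the representation ring $R(G)$ to the center of $\cH$. Its values are self-dual, and at $v=1$ the element $\bZ(V)$ is the sum of the $\tau_\lambda$ over the weights of $V$, with multiplicity \cite[\S8]{L83}. Thus $c(\bZ(V))=\dim V$.

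There are finitely many left cells and two-sided cells. We order the two-sided cells so that the span $\cH_{\le\cC}$ of the $\uH_y$ with $y$ in cells $\le\cC$ is an ideal. The lowest cell $\cC_0$ contains $w_0$.

Fix a two-sided cell $\cC$, with $a$-value $a$. Lusztig's ring $J_\cC$ has a basis $\{t_y\}_{y\in\cC}$. The coefficient of $t_z$ in $t_xt_y$ is that of $v^{-a}$ in $g_{x,y,z}$. The unit is $\sum_dt_d$, where $d$ runs over the distinguished involutions in $\cC$. We identify $\cH_{\le\cC}/\cH_{<\cC}$ with $J_\cC[v^{\pm1}]$ by $\uH_y\mapsto t_y$. The following facts are due to Lusztig \cite{L85,L87}; see also \cite[\S2]{BO}.
\begin{enumerate}
\item[(J1)] We have $t_xt_y\ne0$ if and only if $x\sim_Ly^{-1}$. Every $t_z$ in this product has $z\sim_Rx$ and $z\sim_Ly$. Each left cell in $\cC$ meets each right cell in $\cC$. For the form that makes the $t_y$ orthonormal, multiplication by $t_{x^{-1}}$ on either side is adjoint to multiplication by $t_x$ on that side.
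\item[(J2)] The map $\phi_\cC(\uH_x)=\sum_d\sum_{z\in\cC}g_{x,d,z}t_z$ is an algebra homomorphism $\cH\to J_\cC[v^{\pm1}]$. An element $h\in\cH$ acts on $\cH_{\le\cC}/\cH_{<\cC}$ as left multiplication by $\phi_\cC(h)$. We have $\phi_\cC(\uH_x)=0$ unless the cell of $x$ is $\ge\cC$.
\item[(J3)] Put $\Psi_\cC=\phi_\cC(\sum_d\uH_d)$. Then $v^a\Psi_\cC\in1+vJ_\cC[v]$, and
\[
\phi_\cC(\uH_y)=t_y\Psi_\cC\quad(y\in\cC),\qquad v^a\phi_\cC(\uH_x)\in vJ_\cC[v]\quad(x\notin\cC).
\]
\end{enumerate}
The formula $\phi_\cC(\uH_y)=t_y\Psi_\cC$ holds because the right action of $\cH$ commutes with left multiplication by $J_\cC$ \cite[2.4]{L87}.

Lusztig \cite{L89} attaches to $\cC$ a unipotent class $O_\cC$ of $G$. Choose a corresponding homomorphism $SL_2\to G$, and let $F_\cC$ be its centralizer, a reductive group. For a representation $V$ of $G$, let $V_j$ be the weight $j$ space of the diagonal torus of $SL_2$. It is a representation of $F_\cC$, and $V_j\cong V_{-j}$. Put $\res_\cC V=\sum_j(-v)^j[V_j]\in R(F_\cC)[v^{\pm1}]$.

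\begin{theorem}[Bezrukavnikov, Bezrukavnikov--Ostrik]\label{thm:BO}
\leavevmode
\begin{enumerate}
\item[(a)] If $\cC<\cC'$, then $O_\cC$ lies in the boundary of $O_{\cC'}$.
\item[(b)] There is a unital ring homomorphism $\iota$ from $R(F_\cC)$ to the center of $J_\cC$. It sends representations to non-negative combinations of the $t_y$, and $\phi_\cC(\bZ(V))=\iota(\res_\cC V)$.
\item[(c)] There is a left cell $\cL\subset\cC$, with distinguished involution $d_\cC$, and a bijection $L\mapsto y(L)$ from the irreducible representations of $F_\cC$ to $\cL\cap\cL^{-1}$, such that $\iota(L)t_{d_\cC}=t_{y(L)}$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 4(b)]{Be2}. Part (c) is \cite[Theorem 3]{Be1}, in the form used in \cite[\S4.3]{BO}. Part (b) is what \cite[Theorems 1 and 2]{BO} say about Grothendieck groups. The powers of $v$ record the weight filtration of the central sheaf attached to $V$, which is identified with the filtration by $SL_2$-weights in \cite[\S3.5]{BO}. The sign in $(-v)^j$ will play no role.

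\subsection{A norm on the ring $J_\cC$}

Write $m\preceq m'$ if $m'-m$ has non-negative coefficients. Choose one element $x_i$ in the intersection of $\cL^{-1}$ with each left cell of $\cC$, and put $q=\sum_it_{x_i}$ and $q^*=\sum_it_{x_i^{-1}}$. By (J1), for $y\in\cC$ the product $qt_yq^*$ is non-zero and is supported on $\cL\cap\cL^{-1}$. So it equals $\iota(K)t_{d_\cC}$ for a non-zero representation $K$ of $F_\cC$. We put $\delta(t_y)=\dim K\ge1$ and extend $\delta$ linearly. For an element of $J_\cC[v^{\pm1}]$, or of $\R\otimes J_\cC$, we define
\[
\Big\|\sum m_{y,n}v^nt_y\Big\|=\sum|m_{y,n}|\,\delta(t_y).
\]

Fix once and for all a faithful representation $V_\circ$ of $G$ that is isomorphic to its dual and contains the trivial representation. Let $U$ be the direct sum of $\dim V_\circ$ copies of $V_\circ$. Every irreducible representation of $F_\cC$ occurs in some $V_\circ^{\otimes k}$. By the Cauchy formula it then occurs in $\Sym^kU$.

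\begin{lemma}\label{lem:norm}
\leavevmode
\begin{enumerate}
\item[(a)] $\|\iota(K)m\|\le\dim K\,\|m\|$ for every representation $K$ of $F_\cC$. Hence $\|\phi_\cC(\bZ(V))m\|\le\dim V\,\|m\|$.
\item[(b)] There is a constant $C$ with $\|mm'\|\le C\|m\|\,\|m'\|$.
\item[(c)] For each $y\in\cC$ there are $k=O(1+\ell(y))$ and an irreducible constituent $L$ of $\Sym^kU$ with $t_y\preceq q^*t_{y(L)}q$. In particular, $\delta(t_y)$ is polynomial in $\ell(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\iota(K)$ is central, $\delta(\iota(K)t_y)=\dim K\,\delta(t_y)$. This gives (a).

Suppose that $t_{y(L)}$ occurs in $qt_yq^*$. Then $\dim L\le\delta(t_y)$, and by adjunction
\begin{equation}\label{eq:dominate}
t_y\preceq q^*t_{y(L)}q=\iota(L)\,q^*q .
\end{equation}
Multiplying two such inequalities gives $\delta(t_yt_z)\le\delta(t_y)\delta(t_z)\,\delta((q^*q)^2)$, which proves (b).

Define the \emph{level} of $t_y$ as the least $k$ with $t_y\preceq\iota(V_\circ^{\otimes k})q^*q$. It is finite by \eqref{eq:dominate}. Let $k_0$ bound the levels of the terms of $(q^*q)^2$. If $t_x$ and $t_y$ have levels $k$ and $k'$, every term of $t_xt_y$ has level at most $k+k'+k_0$. Now let $y=\omega s_1\cdots s_l$ be a reduced expression. By (J3) and positivity, $t_y$ occurs in $\phi_\cC(b_y)$, and therefore in $\phi_\cC(b_\omega)\phi_\cC(b_{s_1})\cdots\phi_\cC(b_{s_l})$. The factors come from a finite set, so $t_y$ has level $k=O(1+l)$. Thus $t_y\preceq\iota(L)q^*q$ for some constituent $L$ of $V_\circ^{\otimes k}$. Finally, $\delta(t_y)\le\dim\Sym^kU\cdot\delta(q^*q)$.
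\end{proof}

\section{Size of the Kazhdan--Lusztig basis elements}\label{sec:size}

In this section we show that $c(b_y)$ is polynomial in $\ell(y)$. In the lowest cell this follows from Weyl's dimension formula, see \cite{COT}, but we need it in all cells. We will correct a self-dual candidate one cell at a time, by truncating a power series. Related triangular procedures appear in \cite{L96,Os}.

For a representation $K$ of a group we write
\[
\sD_K(T)=\sum_i(-T)^i[\textstyle\bigwedge^iK],\qquad\text{so that}\qquad \sD_K(T)^{-1}=\displaystyle\sum_{k\ge0}[\Sym^kK]\,T^k .
\]
For a representation $V$ of $G$ we have
\begin{equation}\label{eq:resD}
\res_\cC\sD_V(T)=\prod_j\sD_{V_j}\big((-v)^jT\big).
\end{equation}

\subsection{The inverse of $\Psi_\cC$}

By (J3), $\Psi_\cC$ has an inverse in $v^aJ_\cC[[v]]$.

\begin{lemma}\label{lem:inverse}
The norm of the coefficient of $v^n$ in $\Psi_\cC^{-1}$ is polynomial in $n$.
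\end{lemma}

\begin{proof}
Let $\cC'>\cC$. For a representation $V$ of $G$, let $m(V)$ and $m'(V)$ be the largest $SL_2$-weights of $V$ for $\cC$ and for $\cC'$. Each is one less than the size of the largest Jordan block of the unipotent class on $V$. So $m(V)\le m'(V)$ by Theorem \ref{thm:BO}(a). Moreover $m(V_\lambda)$ is the pairing of $\lambda$ with the dominant cocharacter given by $SL_2$, and that cocharacter determines the class. Hence we can choose $V$ with $m(V)<m'(V)=:m'$. Put $\tilde V=V\otimes V^*$ and
\[
\zeta_{\cC'}=\bZ\big(\sD_{\tilde V}(v^{2m'})\big).
\]

Apply \eqref{eq:resD} for the cell $\cC'$. The space $\tilde V_{-2m'}\cong V_{m'}\otimes(V_{m'})^*$ contains the trivial representation, so the factor $\sD_{\tilde V_{-2m'}}(1)$ is zero. Thus $\zeta_{\cC'}$ kills $\cH_{\le\cC'}/\cH_{<\cC'}$. For the cell $\cC$, all weights of $\tilde V$ exceed $-2m'$. So in this case every factor in \eqref{eq:resD} has the form $\sD_K((-v)^l)$ with $l>0$.

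Let $\zeta=\prod_{\cC'>\cC}\zeta_{\cC'}$. Let $\mathcal I$ be the ideal spanned by the $\uH_x$ whose cell is not $>\cC$. The module $\cH/\mathcal I$ has a filtration with one subquotient for each $\cC'>\cC$. So it is killed by $\zeta$, and $\zeta\in\mathcal I$. By (J2) and (J3) we get $\phi_\cC(\zeta)=m\Psi_\cC$ for some $m\in J_\cC[v^{\pm1}]$. On the other hand,
\[
\phi_\cC(\zeta)^{-1}=\prod_i\sum_{k\ge0}(-v)^{l_ik}\,\iota(\Sym^kK_i)
\]
for finitely many representations $K_i$ and integers $l_i>0$. The coefficient of $v^n$ in this series is $\pm\iota(K)$, with $\dim K$ polynomial in $n$. Since $\Psi_\cC^{-1}=\phi_\cC(\zeta)^{-1}m$, the result follows from Lemma \ref{lem:norm}(a).
\end{proof}

\subsection{Self-dual candidates}

Define a $\mathbb Z[v^{\pm1}]$-linear map $K\mapsto\uH[K]$ from $R(F_\cC)[v^{\pm1}]$ to $\cH_{\le\cC}$ by setting $\uH[L]=\uH_{y(L)}$ for irreducible $L$. By (J2) and Theorem \ref{thm:BO},
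\begin{equation}\label{eq:centralaction}
\bZ(V)\,\uH[K]\equiv\uH[\res_\cC V\cdot K]\pmod{\cH_{<\cC}}.
\end{equation}

\begin{lemma}\label{lem:candidates}
There are self-dual elements $\hH_k\in\cH$, for $k\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] $\hH_k\equiv\uH[\Sym^kU]\pmod{\cH_{<\cC}}$.
\item[(b)] If $v^n\uH_y$ occurs in $\hH_k$, then $|n|$ and $\ell(y)$ are $O(1+k)$.
\item[(c)] The numbers $|c(\hH_k)|$ and $\|\phi_{\cC'}(\hH_k)\|$, for every cell $\cC'$, are polynomial in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{j\mid U_j\ne0\}$ and put
\[
\sD(T)=\prod_{j\in\Sigma}\sD_U\big((-v)^{-j}T\big),\qquad P(T)=\prod_{j\ne j'\in\Sigma}\sD_{U_{j'}}\big((-v)^{j'-j}T\big).
\]
These are polynomials in $T$ over $R(G)[v^{\pm1}]$ and $R(F_\cC)[v^{\pm1}]$, respectively. Both are invariant under $v\mapsto v^{-1}$, because $U_j\cong U_{-j}$. By \eqref{eq:resD},
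\[
\res_\cC\sD(T)\cdot\sum_k[\Sym^kU]\,T^k=P(T),
\]
where $U$ is regarded as a representation of $F_\cC$. We define the $\hH_k$ by
\[
\sum_k\hH_kT^k=\bZ(\sD(T))^{-1}\,\uH[P(T)].
\]
They are self-dual, and (a) follows from \eqref{eq:centralaction}. They satisfy a linear recurrence with fixed coefficients in $\cH$, which gives (b). The coefficient of $T^k$ in $\sD(T)^{-1}$ has the form $\sum_n(-v)^n[V^{(n)}]$, where $\sum_n\dim V^{(n)}=\dim\Sym^k(U^{\oplus|\Sigma|})$. This dimension is polynomial in $k$, and $P(T)$ is fixed. So (c) follows from Lemma \ref{lem:norm}(a).
\end{proof}

\begin{proposition}\label{prop:size}
The content $c(b_y)$ is polynomial in $\ell(y)$, for $y\in W_e$.
\end{proposition}

\begin{proof}
We fix $\cC$ and assume the result for all cells below $\cC$. Write
\begin{equation}\label{eq:correction}
\hH_k=\uH[\Sym^kU]+\sum_{\cC'<\cC}\ \sum_{y\in\cC'}f_y\uH_y,\qquad f_{\cC'}=\sum_{y\in\cC'}f_yt_y .
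\end{equation}
The Laurent polynomials $f_y$, which depend on $k$, are invariant under $v\mapsto v^{-1}$. We claim that each $\|f_{\cC'}\|$ is polynomial in $k$.

We prove the claim by descending induction on $\cC'$. Let $a'$ be the $a$-value of $\cC'$. Applying $\phi_{\cC'}$ to \eqref{eq:correction} and using (J2) and (J3), we obtain
\begin{equation}\label{eq:m}
m:=\phi_{\cC'}(\hH_k)-\sum_{\cC'<\cC''<\cC}\ \sum_{y\in\cC''}f_y\,\phi_{\cC'}(\uH_y)\;=\;\phi_{\cC'}(\uH[\Sym^kU])+f_{\cC'}\Psi_{\cC'} .
\end{equation}
For $y$ in a cell below $\cC$, positivity gives $\sum_zg_{y,d,z}(1)\le c(b_y)c(b_d)$, and the right side is polynomial in $\ell(y)$. Together with Lemma \ref{lem:norm}(c), this shows that $\|\phi_{\cC'}(\uH_y)\|$ is polynomial in $\ell(y)$. By Lemma \ref{lem:candidates} and the claim for the cells $\cC''$, it follows that $\|m\|$ is polynomial in $k$. Also, $m$ involves only powers $v^n$ with $|n|=O(1+k)$.

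Now multiply \eqref{eq:m} on the right by $\Psi_{\cC'}^{-1}\in v^{a'}J_{\cC'}[[v]]$. The elements $y(L)$ are not in $\cC'$. So (J3) gives
\[
f_{\cC'}\equiv m\,\Psi_{\cC'}^{-1}\pmod{vJ_{\cC'}[[v]]}.
\]
Only $O(1+k)$ coefficients of $\Psi_{\cC'}^{-1}$ contribute to the terms of degree $\le0$ on the right. By Lemmas \ref{lem:inverse} and \ref{lem:norm}(b), the norm of the part of $f_{\cC'}$ in degrees $\le0$ is polynomial in $k$. The rest of $f_{\cC'}$ is obtained from this part by $v\mapsto v^{-1}$. This proves the claim.

Take contents in \eqref{eq:correction}. By the claim, Lemma \ref{lem:candidates} and our assumption on the lower cells, $c(\uH[\Sym^kU])$ is polynomial in $k$. By positivity, the same bound holds for $c(b_{y(L)})$ whenever $L$ is a constituent of $\Sym^kU$. Finally, let $y\in\cC$ and take $k$ and $L$ as in Lemma \ref{lem:norm}(c). Then $b_y$ is a summand of $b_{x_i^{-1}}b_{y(L)}b_{x_j}$ for some $i$ and $j$. Hence $c(b_y)=O(c(b_{y(L)}))$, which is polynomial in $\ell(y)$.
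\end{proof}

\section{Powers outside the lowest cell}\label{sec:outside}

From now on $v=1$. We fix a full element $X\in\R W$, and put $\beta=c(X)$ and $p=X/\beta$.

\begin{lemma}\label{lem:group}
For every cell $\cC$, the norm $\|\phi_\cC(x)\|$ is polynomial in $\ell(x)$, for $x\in W_e$.
\end{lemma}

\begin{proof}
Let $\mu$ be a fundamental weight or the negative of one, and let $V$ be a representation having $\mu$ as a weight. The polynomial $\bZ(\sD_V(T))$ is the product of the $1-T\tau_{\mu'}$ over the weights $\mu'$ of $V$. Let $P_\mu(T)$ be this product with one factor $1-T\tau_\mu$ removed. Then
\[
\sum_k\tau_\mu^kT^k=P_\mu(T)\sum_k\bZ(\Sym^kV)\,T^k .
\]
By Lemma \ref{lem:norm}(a), $\|\phi_\cC(\tau_\mu^k)\|$ is polynomial in $k$. Every $x$ is the product of an element of $W_f$ and $r$ such powers, with exponents $O(1+\ell(x))$. Now apply Lemma \ref{lem:norm}(b).
\end{proof}

\begin{lemma}\label{lem:reach}
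Some power of $X$ has a summand in the lowest cell.
\end{lemma}

\begin{proof}
Let $\cC$ be minimal among the cells that contain a summand of a power of $X$, and let $b_y$ be such a summand with $y\in\cC$. Every summand of $X^nb_y$ is again a summand of a power of $X$, and its cell is $\le\cC$. So all of them lie in $\cC$, and
\begin{equation}\label{eq:upper}
\nu(X^nb_y)\le\|\phi_\cC(X^n)\,t_y\| .
\end{equation}
These summands have length $O(n)$, and their total content is $\beta^nc(b_y)$. By Proposition \ref{prop:size},
\begin{equation}\label{eq:lower}
\nu(X^nb_y)\ge\beta^n\,n^{-O(1)} .
\end{equation}

Suppose that $\cC\neq\cC_0$. Then $\phi_\cC$ kills the idempotent $e=b_{w_0}/|W_f|$. Hence $\phi_\cC(X^n)=\beta^n\phi_\cC(p_n)$, where $p_n=(p(1-e))^n$. If $f\in\ell^2(W)$ and $ef=0$, then
\[
\|f\|=\|f-ef\|\le\max_{w\in W_f}\|wf-f\|\le N\max_{s\in S}\|sf-f\| .
\]
By Lemma \ref{lem:gap}, the operator $p(1-e)$ has norm $\theta<1$ on $\ell^2(W)$. So every coefficient of $p_n$ has absolute value at most $\theta^n$. The support of $p_n$ consists of elements of length $O(n)$, and the number of these is polynomial in $n$. By Lemma \ref{lem:group}, the right side of \eqref{eq:upper} is at most $n^{O(1)}\theta^n\beta^n$. This contradicts \eqref{eq:lower} for large $n$.
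\end{proof}

We write $X^n=X_n^\low+X_n^\up$, where $X_n^\low$ collects the summands in $\cC_0$.

\begin{theorem}\label{thm:absorb}
There is $\theta<1$ such that $\nu(X_n^\up)\le c(X_n^\up)=O(\theta^n\beta^n)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:reach} there is $k\ge1$ with $c(X_k^\up)<\beta^k$. The lowest cell spans an ideal. So $X_{n+m}^\up$ is the part of $X_n^\up X_m^\up$ that lies outside $\cC_0$. By positivity,
\[
c(X_{n+m}^\up)\le c(X_n^\up)\,c(X_m^\up).
\]
Therefore $c(X_n^\up)/\beta^n\le(c(X_k^\up)/\beta^k)^{\lfloor n/k\rfloor}$. The inequality for $\nu$ is \eqref{eq:basic}.
\end{proof}

\section{Powers in the lowest cell}\label{sec:lowest}

\subsection{Multiplication in the lowest cell}\label{sec:factor}

Let $w_\lambda$ be the longest element of $W_f\tau_\lambda W_f$. We use the following description of the lowest cell, due to Shi and Xi \cite{Sh,Xi}; see also \cite{Bl}. There are a set $I$ of size $|W_f|$ and elements $y_j\in W_e$ and $Y_j\in\mathbb ZW_e$, for $j\in I$, with these properties. The map $(j,\lambda,j')\mapsto y_jw_\lambda y_{j'}^{-1}$, for $\lambda$ dominant, is a bijection onto $\cC_0$, and
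\begin{equation}\label{eq:factor}
b_{y_jw_\lambda y_{j'}^{-1}}=\bZ(V_\lambda)\,Y_j\,b_{w_0}\,Y_{j'}^\flat .
\end{equation}
The elements $b_{y_jw_\lambda}=\bZ(V_\lambda)Y_jb_{w_0}$ form a basis of $\R W_e\,b_{w_0}$. In type $\tilde B_2$ the $Y_j$ are written out in \cite[Theorem 1.1]{BBP}.

By \eqref{eq:factor}, an element of the span of the lowest cell can be written uniquely as $\sum_{j,j'}A_{jj'}Y_jb_{w_0}Y_{j'}^\flat$, where $A$ is a matrix of real combinations of characters. Define a matrix $M$ by $XY_jb_{w_0}=\sum_{j'}M_{j'j}Y_{j'}b_{w_0}$. Its entries are non-negative combinations of characters, and left multiplication by $X$ sends $A$ to $MA$.

For $f=\sum f_\mu\tau_\mu$ and $\zeta\in E_{\mathbb C}$ we put $f(\zeta)=\sum f_\mu e^{\ii(\mu,\zeta)}$. Thus evaluation at $0$ replaces characters by dimensions. Let $M'$ be the matrix attached to $X^\flat$. Right multiplication by $X$ sends $A(0)$ to $A(0)M'(0)^{\mathsf t}$. Let $\gamma$ be the column vector with the positive entries $c(Y_j)$. The element with matrix $A$ has content $|W_f|\,\gamma^{\mathsf t}A(0)\gamma$, and $\gamma^{\mathsf t}M(0)=\beta\gamma^{\mathsf t}$.

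Let $Q^*$ be the lattice dual to $Q$, and let $\Omega$ be the closed Voronoi cell of $2\pi Q^*$ around $0$. The next lemma is the usual perturbation argument for random walks with internal states; compare \cite{KS}.

\begin{lemma}\label{lem:spectrum}
The point $o$, the number $\sigma>0$ and the vector $\bu(X)$ of the introduction are well defined, and $\bu(X)$ is non-negative. Moreover:
\begin{enumerate}
\item[(a)] For $\xi\in\Omega\setminus\{0\}$, the matrix $M(\xi)/\beta$ has spectral radius less than $1$.
\item[(b)] On a neighborhood of $0$ in $E_{\mathbb C}$ we have, uniformly,
\[
(M(\zeta)/\beta)^n=\kappa(\zeta)^n\,\Pi(\zeta)+O(\theta^n).
\]
Here $\theta<1$, the scalar $\kappa$ and the matrix $\Pi$ are holomorphic, and $\Pi(0)=\bu(X)\gamma^{\mathsf t}$.
\item[(c)] $\log\kappa(\zeta)=-\frac12\sigma^2(\zeta,\zeta)+O(|\zeta|^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_\zeta$ be the representation of $W_e$ induced from the character $e^{\ii(\cdot,\zeta)}$ of $\Lambda$. The module $\mathbb CW_e\,b_{w_0}$ is isomorphic to $\mathbb C\Lambda$, and its specialization at a generic $\zeta$ is $\pi_\zeta$. So $M(\zeta)/\beta$ and $\pi_\zeta(p)$ have the same characteristic polynomial for generic $\zeta$, and hence for all $\zeta$.

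For $\xi\in E$ the representation $\pi_\xi$ is unitary. By Lemma \ref{lem:gap}, an eigenvector of $\pi_\xi(p)$ whose eigenvalue has modulus $1$ is fixed by $W$. A non-zero $W$-fixed vector exists only if $\xi\in2\pi Q^*$, and this proves (a). For $\xi=0$ the fixed vectors form a line. Since $\pi_0(p)$ is a contraction, $1$ is an algebraically simple eigenvalue, and the other eigenvalues have smaller modulus. Perturbing this eigenvalue gives (b). The matrix $\Pi(0)=\lim(M(0)/\beta)^n$ is non-negative, so $\bu(X)$ is non-negative.

By Lemma \ref{lem:gap} applied to the reflection representation, the linear part of the affine map $\sum_xp(x)\,x$ of $E$ has norm less than $1$. So this map has a unique fixed point $o$. No point is fixed by all of $S$, so $\sigma>0$.

The function $\kappa$ is $W_f$-invariant, because $M$ is. Since $E_{\mathbb C}$ is irreducible, $\log\kappa(\zeta)=-\frac12s(\zeta,\zeta)+O(|\zeta|^3)$ for some $s\in\mathbb C$. To find $s$, let $\bar x_n$ be a product of $n$ independent random elements of law $p$. The matrix coefficient of $\pi_\zeta(p)^n$ at the $W_f$-fixed unit vector is
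\[
\frac1{|W_f|}\sum_{w\in W_f}\mathbb E\,e^{\ii(w\zeta,\bar x_n(0))}=\kappa(\zeta)^nk(\zeta)+O(\theta^n),
\]
where $k$ is holomorphic and $k(0)=1$. Take the Laplacian at $0$, using Cauchy's estimates for the error term. We get $\mathbb E|\bar x_n(0)|^2=nrs+O(1)$. On the other hand, $\bar x_n(o)$ is a martingale, by the definition of $o$. Its increments have mean square $r\sigma^2$, by \eqref{eq:sigma}. So $\mathbb E|\bar x_n(o)-o|^2=nr\sigma^2$. Since $|\bar x_n(o)-\bar x_n(0)|=|o|$, we conclude that $s=\sigma^2$.
\end{proof}

Let $A_n$ be the matrix of $X_n^\low$, and put $A_\infty=\bu(X)\bu(X^\flat)^{\mathsf t}/|W_f|$.

\begin{lemma}\label{lem:limit}
We have $A_n(0)/\beta^n\to A_\infty$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:absorb}, $|W_f|\,\gamma^{\mathsf t}A_k(0)\gamma=c(X_k^\low)\sim\beta^k$. In particular the non-negative matrices $A_k(0)/\beta^k$ are bounded. Put $m=\lfloor n/3\rfloor$ and $k=n-2m$. Then
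\[
X^n=X^mX_k^\low X^m+X^mX_k^\up X^m,
\]
and the last term is positive with content $o(\beta^n)$. Therefore
\[
A_n(0)=M(0)^mA_k(0)\,(M'(0)^{\mathsf t})^m+o(\beta^n).
\]
By Lemma \ref{lem:spectrum}(b), applied to $X$ and to $X^\flat$, the right side equals
\[
\beta^{2m}\,\bu(X)\,\big(\gamma^{\mathsf t}A_k(0)\gamma\big)\,\bu(X^\flat)^{\mathsf t}+o(\beta^n).
\]
The lemma follows.
\end{proof}

\subsection{Counting the summands}

The following local limit lemma adapts Biane's argument for tensor powers \cite{Bi}. We write $E^+$ for the closed dominant chamber.

\begin{lemma}\label{lem:local}
Let $f_n=\sum_\lambda m_n(\lambda)\bZ(V_\lambda)$ be real combinations of characters, all supported on one coset of $Q$. Suppose that there are $b\in\R$ and $C,\epsilon>0$ such that, for large $n$,
\begin{enumerate}
\item[(i)] $f_n(\xi/\sqrt n)\to b\,e^{-\sigma^2|\xi|^2/2}$ for every $\xi\in E$;
\item[(ii)] $|f_n((\xi+\ii\eta)/\sqrt n)|\le Ce^{-\epsilon|\xi|^2}$ for $\xi\in\sqrt n\,\Omega$ and $\eta\in E$ with $|\eta|\le1$.
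\end{enumerate}
Then every bounded continuous function $\psi$ on $E^+$ satisfies
\[
n^{N/2}\sum_\lambda m_n(\lambda)\,\psi\Big(\frac{\lambda+\rho}{\sigma\sqrt n}\Big)\longrightarrow b\,\frac{\Delta(\rho)}{\sigma^N}\cdot\frac{\int_{E^+}\psi\,\Delta\,e^{-|x|^2/2}dx}{\int_{E^+}\Delta^2\,e^{-|x|^2/2}dx}.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be a dominant weight in the given coset, and put $x=(\lambda+\rho)/\sqrt n$. Weyl's character formula and Fourier inversion give
\begin{equation}\label{eq:fourier}
n^{(r+N)/2}m_n(\lambda)=\frac1{\operatorname{vol}\Omega}\int_{\sqrt n\,\Omega}f_n\Big(\frac\xi{\sqrt n}\Big)\prod_{\alpha>0}\Big(2\ii\sqrt n\,\sin\frac{(\alpha,\xi)}{2\sqrt n}\Big)\,e^{-\ii(x,\xi)}\,d\xi .
\end{equation}
By (i), (ii) and dominated convergence, this differs by $o(1)$, uniformly in $\lambda$, from a constant times the Fourier transform of $b\,\Delta(\xi)e^{-\sigma^2|\xi|^2/2}$. The polynomial $\Delta$ is harmonic. So that Fourier transform is a constant times $b\,\Delta(x)e^{-|x|^2/2\sigma^2}$.

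The integrand in \eqref{eq:fourier} is a trigonometric polynomial with period lattice containing $2\pi\sqrt n\,Q^*$. Hence we may replace $\xi$ by $\xi-\ii x/|x|$ without changing the integral. By (ii), this shows that \eqref{eq:fourier} is $O(e^{-|x|})$, uniformly in $n$ and $\lambda$.

We can therefore pass from Riemann sums to integrals. For every continuous function $g$ of polynomial growth on $E^+$,
\[
n^{N/2}\sum_\lambda m_n(\lambda)\,g\Big(\frac{\lambda+\rho}{\sqrt n}\Big)\longrightarrow b\,c_0\int_{E^+}g\,\Delta\,e^{-|x|^2/2\sigma^2}dx,
\]
where $c_0$ does not depend on $g$. For $g=\Delta/\Delta(\rho)$, Weyl's dimension formula shows that the left side is $f_n(0)$, which tends to $b$. This determines $bc_0$. Now take $g(x)=\psi(x/\sigma)$ and rescale the integrals.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:law}]
Put $k=\lceil(\log n)^2\rceil$, and write
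\[
X^n=X^{n-k}X_k^\low+X^{n-k}X_k^\up .
\]
The second term is positive. By Theorem \ref{thm:absorb} its content is $O(\theta^k\beta^n)$, so by \eqref{eq:basic} it has $o(n^{-N/2}\beta^n)$ summands. The first term has matrix $M^{n-k}A_k$. Fix $j,j'\in I$ and let $f_n$ be the $(j,j')$ entry of $\beta^{-n}M^{n-k}A_k$. Since $X\in\R W$, the weights of $f_n$ lie in the coset of $Q$ determined by $y_jw_\lambda y_{j'}^{-1}\in W$. We check the hypotheses of Lemma \ref{lem:local} with $b=(A_\infty)_{jj'}$.

The entries of $A_k$ are non-negative combinations of $\tau_\mu$ with $|\mu|=O(k)$, and $k=o(\sqrt n)$. So by Lemma \ref{lem:limit}, the matrices $\beta^{-k}A_k((\xi+\ii\eta)/\sqrt n)$ are uniformly bounded for $|\eta|\le1$. For fixed $\xi$ and $\eta=0$ they tend to $A_\infty$. Since $\Pi(0)A_\infty=A_\infty$, condition (i) follows from Lemma \ref{lem:spectrum}(b) and (c).

For (ii), put $\zeta=(\xi+\ii\eta)/\sqrt n$. By Lemma \ref{lem:spectrum}(c), on a small ball around $0$ we have
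\[
|\kappa(\zeta)|\le\exp\big(-\tfrac14\sigma^2|\operatorname{Re}\zeta|^2+\sigma^2|\operatorname{Im}\zeta|^2\big).
\]
So for $\zeta$ in this ball and $n$ large, $(M(\zeta)/\beta)^{n-k}=O(e^{-\sigma^2|\xi|^2/8}+\theta^{n-k})$. For the remaining $\zeta$ and $n$ large, Lemma \ref{lem:spectrum}(a) and compactness give the bound $O(\theta_1^n)$ with $\theta_1<1$. Since $|\xi|^2=O(n)$ on $\sqrt n\,\Omega$, condition (ii) follows.

By \eqref{eq:factor}, $\beta^nm_n(\lambda)$ is the multiplicity of $\bZ(V_\lambda)Y_jb_{w_0}Y_{j'}^\flat$ in $X^{n-k}X_k^\low$. Apply Lemma \ref{lem:local} with $\psi=1$ and sum over $j$ and $j'$. The entries of $A_\infty$ add up to $|\bu(X)||\bu(X^\flat)|/|W_f|$, which is positive. For the standard Gaussian measure on $E$, the Macdonald--Mehta formula \cite{Op} states that
\[
\mathbb E\,|\Delta|^{2t}=\prod_{i=1}^r\frac{\Gamma(1+td_i)}{\Gamma(1+t)} .
\]
The quotient of integrals in Lemma \ref{lem:local} is the value at $t=1/2$ divided by the value at $t=1$. This proves Theorem \ref{thm:main}.

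The first assertion of Theorem \ref{thm:law} follows from Theorems \ref{thm:main} and \ref{thm:absorb}. The second is Lemma \ref{lem:local} for general $\psi$, because $(A_\infty)_{jj'}$ is a function of $j$ times a function of $j'$.
\end{proof}

\section{Powers in other Coxeter groups}\label{sec:other}

Outside the finite and affine cases we use the comparison \eqref{eq:basic} with the return probability of a random walk, together with Kesten's criterion for amenability \cite{Ke}.

\begin{proof}[Proof of Theorem \ref{thm:coxeter}]
The basis elements indexed by $W'$ span $\R W'$ and form its Kazhdan--Lusztig basis. So we may assume that $W=W'$. Then $S$ is finite and $X=b_w$ is full. Put $\beta=c(X)$ and $p=X/\beta$. Every product $b_xb_y$ has at least one summand, so $\nu(X^{n+m})\ge\nu(X^n)\nu(X^m)$. By Fekete's lemma and \eqref{eq:basic}, $\lim_n\nu(X^n)^{1/n}$ exists and is at most $\beta$.

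\smallskip\noindent\textbf{Case A.} Some irreducible factor of $W$ is neither finite nor affine.

Then $W$ contains a non-abelian free group \cite{dlH}, so it is not amenable. Hence there is $\epsilon'>0$ with $\sum_s\|sf-f\|^2\ge\epsilon'\|f\|^2$ for all $f\in\ell^2(W)$. By Lemma \ref{lem:gap}, $p$ has norm $\theta<1$ on $\ell^2(W)$. By \eqref{eq:basic},
\[
\nu(X^n)\le\beta^n\,p^n(1)\le(\theta\beta)^n .
\]

\smallskip\noindent\textbf{Case B.} Every irreducible factor of $W$ is finite or affine.

The basis of $\R W$ is the tensor product of the bases of the factors. So $\nu(X^n)$ and $\beta$ are products over the factors, and we may assume that $W$ is irreducible. If $W$ is affine, we apply Theorem \ref{thm:main}. If $W$ is finite with longest element $w_0$, then Lemma \ref{lem:gap} shows that $p^n\to b_{w_0}/|W|$. Therefore $\nu(X^n)\sim\beta^n/|W|$, as already noted in \cite{COT}.
\end{proof}

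\begin{remark}\rm
The gap in Case A can be as large as possible. In the universal Coxeter group on three generators, Dyer's multiplication rule \cite{Dy} gives $b_{s_1s_2s_3}^n=b_{(s_1s_2s_3)^n}$. This power has content $8^n$ and a single summand. We do not know a formula for the limit in Case A in general. We also leave open the corresponding questions for Soergel bimodules in positive characteristic.
\end{remark}

\end{document}
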